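# A short proof of the scaling limits for spatial compartment models of reaction networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pfaffelhuber and Popovic (2015) identified the limiting dynamics of a multi-scale reaction network whose molecules move quickly between finitely many compartments. We give a short, self-contained proof of their theorem under its original hypotheses. The proof is an induction over time scales with two steps. Reweighting the past turns local equilibrium into a functional limit theorem. Restarting at a uniform random time turns that limit theorem into local equilibrium for the next scale. The same argument covers systems with conserved quantities, where it shows that the published limit must be corrected for some orderings of the movement rates.

## 1. Introduction

A cell contains a few copies of some molecules and millions of others, and neither kind need be evenly spread. Compartment models record both features. Space is cut into finitely many well-mixed regions, reactions fire within each region, and molecules jump between regions. When abundances and rates are expressed as powers of a large parameter $N$ [Ball et al. (2006), Kang and Kurtz (2013)], the dynamics separates into time scales. The slow species should then see only averages of everything faster.

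Pfaffelhuber and Popovic (2015), cited below as [PP], made this precise. Their main result, Theorem 3.13, concerns networks with fast and slow species, each moving at its own speed. The total amounts of the slow species converge. The limiting rates take one of four forms, according to which of the two movements are faster than the fast reactions.

The proof in [PP] treats the four cases separately. It uses a three-scale averaging lemma and its extension to four scales, both obtained by iterating Theorem 5.1 of Kang and Kurtz (2013); the iteration is indicated but not written out. That theorem rests on Kurtz (1992). There one takes limits of random occupation measures and of martingale problems, and finds measures that annihilate the range of the fast generator. The theorem of Echeverría (1982) is the standard way to conclude that such measures are stationary. Later general results build on Kurtz's theorem [Hutzenthaler, Pfaffelhuber and Printz (2015), Enger and Pfaffelhuber (2021)] or use solutions of Poisson equations [Kang, Kurtz and Popovic (2014)], which the hypotheses of [PP] do not supply. Laurence and Robert (2024) treat arbitrarily many scales for a special class of networks, by an induction on occupation measures.

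In this paper, we use no averaging theorem, random measure, generator or corrector. We follow the law of the state at one uniformly chosen time, and we allow all initial laws that satisfy the moment bound of [PP]. This class is preserved when the chain is reweighted by its past, and when it is restarted at a random time and viewed on a faster scale. Each operation gives one lemma, and each lemma supplies the hypothesis of the other. Beyond standard martingale and weak convergence facts, we need only Aldous's tightness criterion. Meyer's time change theorem serves to match our notion of solution with that of [PP].

The ingredients are classical. The near invariance of time averages under shifts is the argument of Kryloff and Bogoliouboff (1937). Artstein and Vigodner (1996) obtained invariance of limiting time averages for singularly perturbed ODEs. Testing increments against functions of the past is the usual way to identify limits [Ethier and Kurtz (1986), Section 4.8]. Our contribution is to combine these devices into an induction that replaces the averaging theory.

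### 1.1. Outline of results

Section 2 proves a limit theorem for networks with any finite number of time scales (Theorem 2.4). All the analysis is in Lemmas 2.5 and 2.6. In Section 3 we deduce Theorem 3.13 of [PP] (Theorem 3.4) and their single-scale Theorem 3.7 (Corollary 3.5).

We then turn to their Theorem 3.23 on conserved quantities, whose proof is omitted in [PP]. As printed, it fails in part of case (4) (Example 3.9). We prove the remaining cases (Theorem 3.7) and give the corrected limit (Remark 3.8). For conserved quantities with coefficients of both signs, this extension uses a growth condition that we state explicitly. Section 4 is a brief discussion.

**Remark 1.1 (Notation).** Convergence in law is written $\Rightarrow$; for processes it refers to the Skorohod topology. Functions and kernels are Borel. For a measure $\nu$, a kernel $K$ and a map $L$, we write $\nu K=\int\nu(dx)K(x,\cdot)$ and $L\nu=\nu\circ L^{-1}$. Sequences may be indexed by any infinite set of positive integers $N$.

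**Remark 1.2 (Results used).** We quote two theorems.

*Tightness* [Aldous (1978)]. Adapted càdlàg $\mathbb R^n$-valued processes $Z^N$ are tight if the following holds for every $t$. The variables $\sup_{u\le t}|Z^N(u)|$ are tight, and $Z^N(\tau_N+\delta_N)-Z^N(\tau_N)\to0$ in probability for all stopping times $\tau_N\le t$ and constants $\delta_N\downarrow0$.

*Time change* [Meyer (1971); see also Aalen and Hoem (1978), Brown and Nair (1988)]. Let $C_r$ be finitely many counting processes with no common jumps and with continuous compensators $A_r$. Then, possibly on an enlarged space, $C_r=Y_r(A_r)$ for independent unit Poisson processes $Y_r$ that are independent of the initial $\sigma$-field.

## 2. Chemical reactions on a hierarchy of time scales

### 2.1. The Markov chain model and the averaged equations

Let $E\subseteq\mathbb R_+^n$ be closed and let $\mathcal R$ be a finite set of transitions. The $N$th chain $V^N$ is a nonexplosive Markov chain in $E$ in which transition $r$ takes

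$$
v\ \longrightarrow\ v+N^{-\alpha}\xi_r\qquad\text{at rate }N^{b_r}\lambda_r(v).
$$

Here $N^{-\alpha}$ is the diagonal matrix with entries $N^{-\alpha_i}$, $\alpha_i\ge0$, and each $\lambda_r\ge0$ is continuous. Let $R_r^N(t)$ be the number of occurrences of $r$ up to time $t$.

The limits will solve equations of the form

$$
X(t)=X(0)+\sum_r z_r\,Y_r^{[\gamma_r]}\Big(\int_0^tq_r(X(u))\,du\Big),
\qquad
Y^{[\gamma]}(u):=\begin{cases}Y(u),&\gamma=0,\\ u,&\gamma>0,\end{cases}
\tag{2.1}
$$

where the $Y_r$ are independent unit Poisson processes. Terms with $z_r=0$ are always omitted. We call an adapted process $X$ a *solution* if $X=X(0)+\sum_rz_rC_r$, where

- $C_r=\int_0^\cdot q_r(X(u))\,du$ if $\gamma_r>0$;
- the $C_r$ with $\gamma_r=0$ are counting processes with no common jumps and with compensators $\int_0^\cdot q_r(X(u))\,du$.

By the time change theorem, such a process satisfies (2.1) literally. So uniqueness for (2.1), as assumed in [PP], implies that our solutions are unique in law. A solution remains a solution under conditioning on, or reweighting by, a function of $X(0)$, since these operations preserve compensators.

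An *equilibrium* is a law $\nu$ such that some solution has $X(t)\sim\nu$ for all $t$. When solutions are unique, this is a stationary distribution in the usual sense.

**Assumption 2.1 (Time scales).** There are exponents $\rho_0>\dots>\rho_m=0$ and linear maps $L_0,\dots,L_m$ on $\mathbb R^n$ such that $L_0$ is injective, $L_{j+1}=p_jL_j$ for linear maps $p_j$, and each $E_j:=L_jE$ is closed. Moreover, for all $j$ and $r$,

$$
z_{jr}^N:=N^{b_r-\rho_j}L_jN^{-\alpha}\xi_r\quad\text{converges to a limit }z_{jr}.
\tag{2.2}
$$

Thus $L_jV^N$ changes at speed at most $N^{\rho_j}$. If $z_{jr}\ne0$, then $b_r\ge\rho_j$. Also $p_jz_{jr}=0$, because $p_jz^N_{jr}=N^{\rho_{j+1}-\rho_j}z^N_{j+1,r}$.

**Assumption 2.2 (Growth).** There are a function $\psi\ge1$ on $E$, with $\psi(v)\to\infty$ as $|v|\to\infty$, and a set $\mathcal R_\psi\subseteq\mathcal R$ such that:

(i) For $r\in\mathcal R_\psi$, we have $\lambda_r(v)=o(\psi(v))$ as $|v|\to\infty$.

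(ii) For each $j$ there is a linear functional $\ell_j$ with the following property. Every $r\notin\mathcal R_\psi$ leaves $\ell_j(L_jv)$ unchanged, and either leaves $L_jv$ unchanged or satisfies $\lambda_r(v)\le\ell_j(L_jv)$ on $E$.

Part (ii) is there for movement, whose rates need not be $o(\psi)$ but are bounded by a total mass.

We now define kernels $K_j$ from $E_j$ to $E$ recursively, starting from $K_0(L_0v,\cdot)=\delta_v$. Given $K_j$, *equation $j$* is the following equation in $E_j$:

$$
X(t)=X(0)+\sum_rz_{jr}\,Y_r^{[b_r-\rho_j]}\Big(\int_0^t\bar\lambda_{jr}(X(u))\,du\Big),
\qquad
\bar\lambda_{jr}(x):=\int\lambda_r(v)\,K_j(x,dv).
\tag{2.3}
$$

For $j<m$, its solutions keep $p_jX$ constant.

**Assumption 2.3 (Equilibria).** For $j=0,\dots,m-1$ in turn, there is a probability kernel $\mu_j$ from $E_{j+1}$ to $E_j$ such that, for every $y$, the measure $\mu_j(y,\cdot)$ is carried by $\{x:p_jx=y\}$ and equation $j$ has no other equilibrium on this set. We put $K_{j+1}:=\mu_jK_j$.

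By induction, $K_j(x,\cdot)$ is carried by $\{v:L_jv=x\}$.

### 2.2. Multi-scale systems

**Theorem 2.4 (Convergence on a hierarchy of scales).** *Let Assumptions 2.1–2.3 hold, and suppose that*

$$
\sup_N\mathbb E\int_0^t\psi(V^N(u))\,du<\infty\qquad\text{for all }t.
$$

*If $L_mV^N(0)\Rightarrow X(0)$ and equation $m$ has at most one solution in law with this initial distribution, then such a solution $X$ exists and $L_mV^N\Rightarrow X$.*

Call a sequence $(W^N)$ *$j$-admissible* if $W^N(t)=V^N(N^{-\rho_j}t)$, where $V^N$ is the $N$th chain with some initial law, and

$$
\sup_N\mathbb E\int_0^t\psi(W^N(u))\,du<\infty\qquad\text{for all }t.
$$

If $U$ is an independent uniform time in a bounded interval, this bound makes $W^N(U)$ tight. We prove two statements together, each for all $j$-admissible sequences.

**(A$_j$)** *If $U$ is uniform on an interval $[0,T]$ and independent of $W^N$, then every limit law $\Gamma$ of $W^N(U)$ satisfies $\Gamma=(L_j\Gamma)K_j$.*

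**(B$_j$)** *If $L_jW^N(0)$ is tight, then every subsequence of $L_jW^N$ has a further subsequence that converges in law to a solution of equation $j$.*

**Lemma 2.5 (Reweighting the past).** (A$_j$) *implies* (B$_j$).

*Proof.* We drop the index $j$ and put $X^N=LW^N$.

We may assume that $X^N(0)$ is bounded in $L^2$. To see this, weight the law of $W^N$ by $g(X^N(0))$, where $g(x)=(1+|x|^2)^{-1}$, and normalize. By tightness, the normalizing constants stay away from zero. So the sequence remains admissible, and the $L^2$ bound holds. Tightness under the original laws also makes $1/g(X^N(0))$ uniformly integrable under the weighted laws. Hence the weight can be removed after passing to the limit, and removing it preserves solutions.

*Step 1: Uniform integrability.* Ignore the transitions outside $\mathcal R_\psi$ that leave $Lv$ unchanged. For the others, put

$$
C_r^N(t)=N^{\rho-b_r}R_r^N(N^{-\rho}t),\qquad \Lambda_r^N(t)=\int_0^t\lambda_r(W^N(u))\,du .
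$$

Then

$$
X^N=X^N(0)+\sum_rz_r^NC_r^N .
\tag{2.4}
$$

Whenever $\Lambda^N_r$ has finite mean, $C_r^N-\Lambda_r^N$ is a martingale with variance $N^{\rho-b_r}\,\mathbb E\Lambda_r^N(t)$ at time $t$. We claim that, for every $t$:

(a) the functions $(\omega,u)\mapsto\lambda_r(W^N(u))$ are uniformly integrable on $\Omega\times[0,t]$;

(b) $C_r^N(t)$ is uniformly integrable if $z_r\neq0$, and $z_r^NC_r^N(t)\to0$ in $L^1$ if $z_r=0$.

For each $r$, (a) implies (b). Indeed, (a) makes $\Lambda_r^N(t)$ uniformly integrable. In particular $\mathbb EC^N_r(t)$ is bounded, which settles the case $z_r=0$. If $z_r\ne0$, then $b_r\ge\rho$, so the martingale is bounded in $L^2$.

For $r\in\mathcal R_\psi$, (a) follows from admissibility, since $\lambda_r\le c_\varepsilon+\varepsilon\psi$ for every $\varepsilon>0$. For the remaining $r$ and $u\le t$, Assumption 2.2(ii) gives

$$
\lambda_r(W^N(u))\le\ell(X^N(u))\le|\ell(X^N(0))|+\sum_{r'\in\mathcal R_\psi}|\ell(z_{r'}^N)|\,C_{r'}^N(t).
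$$

The right side is uniformly integrable by (b) for $\mathcal R_\psi$. This proves the claim.

The terms of (2.4) with $z_r=0$ therefore vanish locally uniformly in probability. Let $C^N$ be the vector of the $C_r^N$ with $z_r\ne0$.

*Step 2: Tightness.* Each $C_r^N$ is increasing with bounded mean. For stopping times $\tau_N\le t$ and $\delta_N\downarrow0$, (a) gives

$$
\mathbb E\big[C_r^N(\tau_N+\delta_N)-C_r^N(\tau_N)\big]=\mathbb E\int_{\tau_N}^{\tau_N+\delta_N}\lambda_r(W^N(u))\,du\longrightarrow0 .
$$

By Aldous's criterion and (2.4), along a subsequence,

$$
(X^N,C^N)\Rightarrow(X,C),\qquad X=X(0)+\sum_rz_rC_r .
$$

The vector $C^N$ jumps in one coordinate at a time, by $N^{\rho-b_r}$ in coordinate $r$. Hence $C_r$ is continuous if $b_r>\rho$, and the $C_r$ with $b_r=\rho$ are counting processes with no common jumps.

*Step 3: Identification.* Take times $t_1,\dots,t_k\le a<a'$ outside the countable set of fixed discontinuities of $C$, and a continuous function $h$ with $1\le h\le2$. Put

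$$
H^N=h\big(X^N(0),C^N(t_1),\dots,C^N(t_k)\big),
$$

and define $H$ in the same way from $(X,C)$. Let $U$ be an independent uniform time in $[a,a']$.

Weight the $N$th law by $H^N/\mathbb EH^N\le2$. By the Markov property at time $a$, the sequence $W^N(a+\cdot)$ is admissible under the weighted laws. Under these laws, $LW^N(U)=X^N(U)$ converges to $\nu$, the law of $X(U)$ weighted by $H/\mathbb EH$. By tightness and (A$_j$), it follows that $W^N(U)\Rightarrow\nu K$. Continuity of $\lambda_r$ and (a) now give

$$
\mathbb E\big[H^N\lambda_r(W^N(U))\big]\longrightarrow\mathbb E[H]\int\lambda_r\,d(\nu K)=\mathbb E\big[H\,\bar\lambda_r(X(U))\big]<\infty .
$$

Multiplied by $a'-a$, the left side equals $\mathbb E[H^N(C_r^N(a')-C_r^N(a))]$. Passing to the limit with (b), we obtain

$$
\mathbb E\Big[H\Big(C_r(a')-C_r(a)-\int_a^{a'}\bar\lambda_r(X(u))\,du\Big)\Big]=0 .
$$

The functions $h$ span the bounded continuous functions, and the paths are right-continuous. So $C_r-\int_0^\cdot\bar\lambda_r(X(u))\,du$ is a martingale in the filtration generated by $X(0)$ and $C$. If $b_r>\rho$, this martingale is continuous and of finite variation, and hence vanishes. Thus $X$ solves equation $j$. ∎

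**Lemma 2.6 (Restarting at a random time).** *For $j<m$,* (A$_j$) *and* (B$_j$) *imply* (A$_{j+1}$).

*Proof.* Let $(W^N)$ be $(j+1)$-admissible, let $U$ be an independent uniform time in $[0,T]$, and suppose $W^N(U)\Rightarrow\Gamma$. Put

$$
\widetilde W^N(t)=W^N(U+\delta_Nt),\qquad\delta_N=N^{\rho_{j+1}-\rho_j}\to0 .
$$

This is the $N$th chain on time scale $j$, started from the law of $W^N(U)$. It is $j$-admissible, because

$$
\mathbb E\psi(\widetilde W^N(t))\le \frac1T\,\mathbb E\int_0^{T+t}\psi(W^N(u))\,du .
$$

The laws of $U$ and $U+\delta_Nt$ differ by at most $\delta_Nt/T$ in total variation. Therefore $\widetilde W^N(t)\Rightarrow\Gamma$ for every $t$, and so also at an independent uniform time.

Write $\nu=L_j\Gamma$. Applied to $\widetilde W^N$, statement (A$_j$) gives $\Gamma=\nu K_j$. Statement (B$_j$) gives a solution $X$ of equation $j$ with $X(t)\sim\nu$ for all but countably many $t$, and hence for all $t$ by right-continuity.

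The process $p_jX$ is constant; condition on its value $y$. For almost every $y$, the process $X$ remains a solution, and $X(t)$ has the law $\nu(\cdot\mid p_jx=y)$ for all rational $t$, hence for all $t$. This conditional law is thus an equilibrium, so it equals $\mu_j(y,\cdot)$. Consequently $\nu=(L_{j+1}\Gamma)\mu_j$ and $\Gamma=(L_{j+1}\Gamma)K_{j+1}$. ∎

*Proof of Theorem 2.4.* Statement (A$_0$) holds by the definition of $K_0$. Applying the two lemmas alternately gives (B$_m$). The sequence $(V^N)$ is $m$-admissible, and uniqueness identifies all subsequential limits. ∎

## 3. Chemical reactions in multiple compartments

### 3.1. The Markov chain model

We recall the rescaled model of [PP]. There are finite sets $\mathcal I$ of species, $\mathcal K$ of reactions and $\mathcal D$ of compartments, and an integer stoichiometric matrix $(\zeta_{ik})$. The state is $v=(v_{id})_{i\in\mathcal I,d\in\mathcal D}$. Species $i$ is *discrete* if $\alpha_i=0$, and then $v_{id}\in\mathbb Z_+$. It is *continuous* if $\alpha_i>0$, and then $v_{id}\in\mathbb R_+$. The chain $V^N$ has two kinds of transitions.

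- Reaction $k$ in compartment $d$ adds $N^{-\alpha_i}\zeta_{ik}$ to each $v_{id}$, at rate $N^{\beta_k}\lambda^{\rm CR}_{kd}(v_{\cdot d})$.
- A move of species $i$ transfers $N^{-\alpha_i}$ from $v_{id}$ to $v_{id'}$, at rate $N^{\alpha_i+\eta_i}\lambda^{\rm M}_{idd'}v_{id}$.

**Assumption 3.1 (Dynamics of the rescaled network).**

(i) The rates $\lambda^{\rm CR}_{kd}$ are continuous, and $V^N$ does not explode.

(ii) The species split into fast ones $\mathcal I^f$ and slow ones $\mathcal I^s$. If $\zeta_{ik}\neq0$, then $\beta_k\le\alpha_i+1$ for fast $i$, and $\beta_k\le\alpha_i$ for slow $i$. Moreover, $\eta_i=\eta_f>0$ for fast $i$, and $\eta_i=\eta_s>0$ for slow $i$.

(iii) For each $i$, the chain on $\mathcal D$ with jump rates $\lambda^{\rm M}_{idd'}$ has a unique stationary distribution $\pi_i$.

(iv) For each $d$ there is a function $\psi_d\ge1$ tending to infinity, such that $\lambda^{\rm CR}_{kd}=o(\psi_d)$ for all $k$ and $\sup_N\mathbb E\int_0^t\psi_d(V^N_{\cdot d}(u))\,du<\infty$ for all $t$.

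Write $v=(v_f,v_s)$ for the fast and slow parts of the state. Let $s=(s_f,s_s)$ be the vector of totals $s_i=\sum_dv_{id}$, and let $S^N=(S^N_f,S^N_s)$ be the totals of $V^N$. Put

$$
\zeta^f_{ik}=\zeta_{ik}\mathbf 1_{\{\beta_k=\alpha_i+1\}}\quad(i\in\mathcal I^f),\qquad
\zeta^s_{ik}=\zeta_{ik}\mathbf 1_{\{\beta_k=\alpha_i\}}\quad(i\in\mathcal I^s).
$$

For any set of species with totals $s$, let $\mathbf P_s$ be the law under which the vectors $v_{i\cdot}$ are independent, multinomial$(s_i;\pi_i)$ for discrete $i$, and equal to $s_i\pi_i$ for continuous $i$. Unit vectors are denoted by $\mathbf e$.

**Lemma 3.2 (Movement equilibrium).** *For any set of species, $\mathbf P_s$ is the only equilibrium with totals $s$ of*

$$
v(t)=v(0)+\sum_{i,d,d'}(\mathbf e_{id'}-\mathbf e_{id})\,Y_{idd'}^{[\alpha_i]}\Big(\int_0^t\lambda^{\rm M}_{idd'}v_{id}(u)\,du\Big).
\tag{3.1}
$$

*Proof.* Let $\Pi_i(t)$ be the transition matrix of the chain in Assumption 3.1(iii). Its rows converge to $\pi_i$, because $\mathcal D$ is finite and $\pi_i$ is unique. A continuous species satisfies $v_{i\cdot}(t)=v_{i\cdot}(0)\Pi_i(t)$. The discrete species are counts of independent particles with transition matrices $\Pi_i(t)$. So $\mathbf P_s$ is stationary, and $v(t)\Rightarrow\mathbf P_s$ from every initial state with totals $s$. ∎

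### 3.2. Spatial multi-scale systems

The four cases of [PP] are the following. In each case, $x$ and $y$ denote what the fast reactions see of the fast and the slow species.

| Case | Movement | $x$ | $y$ |
|---|---|---|---|
| (1) | $\eta_f>1,\ \eta_s>1$ | $s_f$ | $s_s$ |
| (2) | $\eta_f>1,\ \eta_s<1$ | $s_f$ | $v_s$ |
| (3) | $\eta_f<1,\ \eta_s>1$ | $v_f$ | $s_s$ |
| (4) | $\eta_f<1,\ \eta_s<1$ | $v_f$ | $v_s$ |

Let $\tilde\lambda_{kd}(x,y)$ be the average of $\lambda^{\rm CR}_{kd}(v_{\cdot d})$ over $v_f\sim\mathbf P_{s_f}$ if $\eta_f>1$ and, independently, over $v_s\sim\mathbf P_{s_s}$ if $\eta_s>1$. For fixed $y$, the *fast equation* for $x$ is, in cases (1) and (2),

$$
s_f(t)=s_f(0)+\sum_k\zeta^f_{\cdot k}\,Y_k^{[\beta_k-1]}\Big(\int_0^t\sum_d\tilde\lambda_{kd}(s_f(u),y)\,du\Big).
\tag{3.2}
$$

In cases (3) and (4), it is

$$
v_{\cdot d,f}(t)=v_{\cdot d,f}(0)+\sum_k\zeta^f_{\cdot k}\,Y_{kd}^{[\beta_k-1]}\Big(\int_0^t\tilde\lambda_{kd}(v_f(u),y)\,du\Big),\qquad d\in\mathcal D.
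\tag{3.3}
$$

#### No conserved quantities on the fast time scale

**Assumption 3.3 (Dynamics of the averaged network).**

(i) For each $y$, the fast equation has unique solutions and a unique stationary distribution $\mu_y$.

(ii) Define the law $\mathbf Q_{s_s}(dv_f,dv_s)$ in the four cases by

$$
\begin{aligned}
&(1)\quad \mathbf P_{s_s}(dv_s)\int\mu_{s_s}(ds_f)\,\mathbf P_{s_f}(dv_f),
&\qquad&(3)\quad \mathbf P_{s_s}(dv_s)\,\mu_{s_s}(dv_f),\\
&(2)\quad \mathbf P_{s_s}(dv_s)\int\mu_{v_s}(ds_f)\,\mathbf P_{s_f}(dv_f),
&&(4)\quad \mathbf P_{s_s}(dv_s)\,\mu_{v_s}(dv_f),
\end{aligned}
\tag{3.4}
$$

and let $\bar\lambda_k(s_s)=\sum_d\int\lambda^{\rm CR}_{kd}(v_{\cdot d})\,\mathbf Q_{s_s}(dv)$. The following equation has a unique solution:

$$
S_s(t)=S_s(0)+\sum_k\zeta^s_{\cdot k}\,Y_k^{[\beta_k]}\Big(\int_0^t\bar\lambda_k(S_s(u))\,du\Big).
\tag{3.5}
$$

Assumptions 3.1 and 3.3 are contained in the hypotheses of Theorem 3.13 of [PP]; see their Assumption 3.11. The next theorem is therefore that result.

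**Theorem 3.4 (Two-scale system without conserved quantities).** *In each of the cases (1)–(4), let Assumptions 3.1 and 3.3 hold. If $S_s^N(0)\Rightarrow S_s(0)$, then $S_s^N\Rightarrow S_s$, the solution of (3.5).*

*Proof.* We apply Theorem 2.4, with $b_r=\beta_k$ for reactions and $b_r=\alpha_i+\eta_i$ for moves. Assign a *speed* to each of four linear observables:

| Observable | $v_f$ | $s_f$ | $v_s$ | $s_s$ |
|---|---|---|---|---|
| Speed | $\max(1,\eta_f)$ | $1$ | $\eta_s$ | $0$ |

Let $\rho_0>\dots>\rho_m=0$ be the distinct speeds, and let $L_jv$ list the observables of speed at most $\rho_j$.

*Time scales.* The lists are nested, $L_0$ is injective, and $L_mv=s_s$. Each $E_j$ is the product of a subset of a lattice and a polyhedral cone, so it is closed. Suppose that transition $r$ changes a coordinate of an observable of speed $\sigma$, and that this coordinate belongs to species $i$. The change is a fixed multiple of $N^{-\alpha_i}$, and $b_r\le\alpha_i+\sigma$ by Assumption 3.1(ii). Hence (2.2) holds. That coordinate of $z_{jr}$ is nonzero exactly when $\sigma=\rho_j$ and $b_r=\alpha_i+\sigma$.

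*Growth.* Take $\psi(v)=\sum_d\psi_d(v_{\cdot d})$, and let $\mathcal R_\psi$ consist of the reactions. Let $\ell_j$ be $\max\lambda^{\rm M}_{idd'}$ times the sum of the totals listed in $L_jv$. Moves do not change totals. If a move of species $i$ changes $L_jv$, then $s_i$ is listed, and $v_{id}\le s_i$. So Assumption 2.2 holds, and Assumption 3.1(iv) gives the moment bound.

*Equilibria.* There are three kinds of levels.

- If $\rho_j\notin\{0,1\}$, the observables of speed $\rho_j$ are $v_f$, $v_s$ or both, and only their moves appear in equation $j$. The rates of these moves are functions of $L_jv$, so averaging leaves them unchanged. The equation is thus (3.1). By Lemma 3.2, $\mu_j$ draws these observables from $\mathbf P$, given their totals.
- If $\rho_j=1$, then $L_jv$ amounts to $(x,y)$. By the first item, the averaged reaction rates are $\tilde\lambda_{kd}$. Equation $j$ is therefore (3.3), or becomes (3.2) on summing the terms $(k,d)$ over $d$. By Assumption 3.3(i), $\mu_j$ draws $x$ from $\mu_y$.
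- At $\rho_m=0$, the kernel $K_m$ is the composition of these draws, from slowest to fastest. Given $s_s$, it draws $v_s$ if $\eta_s<1$, then $x$ from $\mu_y$, and then the observables of speed greater than $1$. This is $\mathbf Q_{s_s}$. Summing over $d$ turns equation $m$ into (3.5).

Theorem 2.4 now gives the result. ∎

**Corollary 3.5 (Single-scale system).** *Let Assumption 3.1 hold with $\mathcal I^f=\varnothing$ and any $\eta_s>0$. Suppose that (3.5), with $\mathbf Q_s=\mathbf P_s$, has a unique solution $S$. If $S^N(0)\Rightarrow S(0)$, then $S^N\Rightarrow S$.*

*Proof.* Use the preceding proof with only the observables $v_s$ and $s_s$. There is a single movement level. ∎

#### Conserved quantities on the fast time scale

Let $\Theta$ be a basis of the null space of $(\zeta^f)^{\mathsf T}$. Each column of $\zeta^f$ is an integer vector supported on species with a common value of $\alpha_i$. So we may take each $\theta\in\Theta$ to be an integer vector supported on species with a common exponent $\alpha_\theta$. Put

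$$
v_c=(\langle\theta,v_{\cdot d,f}\rangle)_{\theta,d},\qquad
s_c=(\langle\theta,s_f\rangle)_\theta,\qquad
\zeta^c_{\theta k}=\langle\theta,\zeta_{\cdot k}\rangle\mathbf 1_{\{\beta_k=\alpha_\theta\}},
$$

and let $S_c^N$ be the value of $s_c$ along $V^N$. The fast equation preserves $c$, where $c=s_c$ in cases (1) and (2), and $c=v_c$ in cases (3) and (4).

**Assumption 3.6 (Dynamics with conserved quantities).**

(i) If $\langle\theta,\zeta_{\cdot k}\rangle\ne0$, then $\beta_k\le\alpha_\theta$.

(ii) For each $y$, the fast equation has unique solutions and, for each value of $c$, a unique stationary distribution $\mu_{(y,c)}$.

(iii) In cases (3) and (4), put $m_{id}(y,v_c)=\int v_{id}\,\mu_{(y,v_c)}(dv_f)$. For each $y$, the equation

$$
v_c(t)=v_c(0)+\sum_{i\in\mathcal I^f}\sum_{d,d'}\sum_{\theta}\theta_i(\mathbf e_{\theta d'}-\mathbf e_{\theta d})\,Y^{[\alpha_i]}_{idd'}\Big(\int_0^t\lambda^{\rm M}_{idd'}\,m_{id}(y,v_c(u))\,du\Big)
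\tag{3.6}
$$

has unique solutions and, for each $s_c$, a unique stationary distribution $\mathbf P_{(y,s_c)}$.

(iv) In cases (3) and (4), let $i$ be any species in the support of some $\theta\in\Theta$. Either $i$ lies in the support of a nonnegative vector in the span of $\Theta$, or $v_{id}=o(\psi_d)$ for all $d$.

(v) Define $\mathbf Q_{(s_s,s_c)}$ by (3.4), replacing $\mu_y$ by $\mu_{(y,s_c)}$ in cases (1) and (2), and by $\int\mathbf P_{(y,s_c)}(dv_c)\,\mu_{(y,v_c)}$ in cases (3) and (4). With this $\mathbf Q$, and with $(\zeta^s,\zeta^c)$ in place of $\zeta^s$, equation (3.5) has a unique solution $(S_s,S_c)$.

This is the setting of Assumption 3.21 of [PP], with uniqueness in (iii) and condition (iv) made explicit. The conserved quantities in [PP] range over $\mathbb R_+$, and (iv) is automatic when the vectors $\theta$ are nonnegative. For mixed signs, (iv) asks that the relevant moves obey the same growth bound as the reactions. We do not treat mixed signs without it.

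**Theorem 3.7 (Two-scale system with conserved quantities).** *Let Assumptions 3.1 and 3.6 hold. In case (4), suppose also that $\eta_s<\eta_f$ or that all slow species are continuous. If $(S^N_s(0),S^N_c(0))\Rightarrow(S_s(0),S_c(0))$, then $(S_s^N,S_c^N)\Rightarrow(S_s,S_c)$.*

*Proof.* Add two observables to the proof of Theorem 3.4: $v_c$ with speed $\eta_f$, and $s_c$ with speed $0$. Assumption 3.6(i) gives (2.2) for them.

The growth condition needs a new check only when $v_c$ is listed and $s_f$ is not. Let $i$ be a species whose moves change $v_c$. If $\theta_i>0$ for a nonnegative $\theta$ in the span of $\Theta$, then $v_{id}\le\langle\theta,s_f\rangle/\theta_i$. This bound is a linear function of $s_c$ that no move changes, and we add a large multiple of it to $\ell_j$. Otherwise, (iv) lets us put the moves of $i$ in $\mathcal R_\psi$.

At the level $\rho_j=1$, the value of $c$ is now held fixed, and $\mu_j$ draws $x$ from $\mu_{(y,c)}$. This settles cases (1) and (2).

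In cases (3) and (4), there is also a level $\rho_j=\eta_f<1$, at which the moves of fast species have averaged rates. In case (3), and in case (4) with $\eta_s<\eta_f$, the value of $y$ is fixed at this level. Its equation is then (3.6), and $\mu_j$ draws $v_c$ from $\mathbf P_{(y,s_c)}$. Hence $K_m=\mathbf Q_{(s_s,s_c)}$.

Two orderings remain in case (4).

- If $\eta_f<\eta_s$, the equation at level $\eta_f$ is (3.6) with $m_{id}(y,v_c)$ averaged over $y\sim\mathbf P_{s_s}$.
- If $\eta_f=\eta_s$, it is the joint system formed by (3.1) for $v_s$ and (3.6) with $y=v_s(u)$.

When all slow species are continuous, $\mathbf P_{s_s}$ is a point mass. In the first ordering the averaging is then trivial. In the second, Lemma 3.2 shows that $v_s$ is constant in any equilibrium. In both, $K_m=\mathbf Q_{(s_s,s_c)}$ again, and Theorem 2.4 applies. ∎

**Remark 3.8 (The remaining orderings).** Let $\eta_f\le\eta_s<1$, with discrete slow species allowed. Suppose that the corresponding equation in the last list has a unique equilibrium for each $(s_s,s_c)$. Let $\mathbf R_{(s_s,s_c)}$ be the resulting law of $(v_s,v_c)$. If $\eta_f<\eta_s$, this is the product of $\mathbf P_{s_s}$ and that equilibrium. The same proof then gives convergence with

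$$
\mathbf Q_{(s_s,s_c)}(dv_f,dv_s)=\int_{v_c}\mathbf R_{(s_s,s_c)}(dv_s,dv_c)\,\mu_{(v_s,v_c)}(dv_f),
$$

provided the resulting slow equation has a unique solution.

**Example 3.9 (The order of the two movements matters).** Take two compartments and three discrete species, with $F,G$ fast and $A$ slow. The reactions have mass action kinetics with unit constants:

$$
F+A\to G+A\quad(\beta=1),\qquad G\to F\quad(\beta=1),\qquad G+A\to G\quad(\beta=0).
$$

Each molecule of $F$ changes compartment at rate $N^{\eta_f}$, each $G$ at rate $3N^{\eta_f}$, and each $A$ at rate $N^{\eta_s}$, where $\eta_f,\eta_s<1$. Start with one $F$ and one $A$.

The conserved quantity counts the enzyme $F+G$. The paths are bounded, so we may take $\psi_d(w)=1+|w|^3$. With the slower observables fixed, each equation above the slowest level describes a finite chain with a single closed class. All the assumptions therefore hold.

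Under the fast equilibrium, the enzyme is in state $G$ with probability $1/2$ when it shares a compartment with $A$, and is in state $F$ otherwise. Its averaged jump rate is thus $2$ when the two are together and $1$ when they are apart. Let $q$ be the probability under $\mathbf Q$ that they are together. In the limit, $A$ is destroyed at rate $q/2$.

- If $\eta_s<\eta_f$, they separate at rate $2$ and meet at rate $1$, so $q=1/3$.
- If $\eta_s=\eta_f$, these rates are $3$ and $2$, so $q=2/5$.
- If $\eta_s>\eta_f$, the position of $A$ is uniform and independent of the enzyme's position, so $q=1/2$.

The limiting lifetime of $A$ is exponential with rate $1/6$, $1/5$ and $1/4$, respectively. Theorem 3.23 of [PP] gives $1/6$ in all three orderings. The additional hypothesis in Theorem 3.7 therefore cannot simply be dropped.

## 4. Discussion

*Features and extensions of the argument.*

(a) *Regularity.* The averaged rates are only integrated against limit laws, so they need not be continuous. No mixing rate for the fast dynamics is used. Uniqueness of equilibria enters once, at the end of Lemma 2.6.

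(b) *Other orderings.* The choices $\eta_f=1$ and $\eta_s=1$, excluded in [PP], put movement and fast reactions into one equation. Theorem 2.4 applies when that equation has unique equilibria and its other hypotheses hold. Further time scales only lengthen the list of observables.

(c) *Limitations.* As in [PP], the moment bound and the uniqueness statements are hypotheses, to be checked for each network. The proof uses compactness and gives no rate of convergence.

*Conclusions.* To find the limit of a spatial network, order its observables by speed and compose their equilibria, with the slower observables held fixed at each step. Lemmas 2.5 and 2.6 justify every such step. The four cases of [PP] are four orderings of one list. With conserved quantities the list is longer, and the relative speed of the two movements can affect the limit.
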